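\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\fg}{\mathfrak{g}}
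\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}

\title{Boundary rigidity of parabolic geometries,\\ and the non-rigid projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the types of parabolic geometry in which a non-trivial automorphism of a connected manifold with boundary can fix the boundary pointwise. This is possible if and only if the model has a real projective or contact projective factor. For all other models the boundary is rigid, with no hypothesis on the curvature or on the boundary. For projective structures, Borthwick and Kamran showed that a non-rigid boundary is totally geodesic. We replace this necessary condition by a necessary and sufficient one: the germs of non-rigid structures at boundary points are exactly those given by two explicit normal forms. Finally, a projective structure in dimension $n$ that is not flat everywhere has at most $n-1$ independent projective vector fields vanishing on the boundary, and this bound is sharp.
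\end{abstract}

\section{Introduction}

A geometric structure on a connected manifold with boundary is said to have a \emph{rigid boundary} when its automorphisms are determined by their boundary values. Lionheart proved this property for Riemannian conformal structures~\cite[Proposition 3.3]{Lionheart}. His motivation was the anisotropic Calder\'on problem, in which the diffeomorphisms that fix the boundary act as a gauge group.

Conformal structures belong to the class of parabolic geometries~\cite{CS}, and Borthwick and Kamran~\cite{BK} asked how far boundary rigidity extends within this class. They treated projective structures. Their main result~\cite[Theorem 1.1]{BK} is that the boundary is rigid as soon as one of the components $\Pi^0_{\mu\nu}$ of the Thomas invariant, recalled below, is non-zero at a boundary point. Equivalently, a non-rigid boundary is totally geodesic. They also observed that the flat half-space is not rigid. As far as we know, this is the strongest result to date. It leaves open the case of the other parabolic geometries, and the question of which totally geodesic boundaries are non-rigid. We answer the first question, and give the complete local answer to the second.

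Throughout, $\Mbar$ is a connected smooth manifold of dimension $n\geq 2$ with non-empty boundary $\partial M$, and all data are smooth up to the boundary. A \emph{parabolic model} is a homogeneous space $G/H$ where the Lie algebra $\fg$ is real semisimple and $\fh$ is a parabolic subalgebra containing no non-zero ideal of $\fg$. The pair $(\fg,\fh)$ is a direct sum of pairs $(\fg_j,\fh_j)$ with $\fg_j$ simple, which we call its \emph{factors}. A \emph{parabolic geometry} is any Cartan geometry with such a model; we do not require it to be regular or normal.

\begin{defi}
A factor $(\fg_j,\fh_j)$ is \emph{exceptional} if, up to isomorphism, $\fh_j$ is the stabiliser of a line in the standard representation of $\fg_j=\mathfrak{sl}(m+1,\R)$, $m\geq1$ (projective type), or of $\fg_j=\mathfrak{sp}(2m,\R)$, $m\geq 2$ (contact projective type).
\end{defi}

\begin{theo}\label{ThmParabolic}
Let $G/H$ be a parabolic model.
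\begin{enumerate}
\item If it has no exceptional factor, then every Cartan geometry modeled on $G/H$ over $\Mbar$ has a rigid boundary. More precisely, an automorphism that fixes each point of some non-empty open subset of $\partial M$ fixes each point of $\Mbar$.
\item If it has an exceptional factor, then there is a flat Cartan geometry modeled on $G/H$ whose boundary is not rigid.
\end{enumerate}
\end{theo}

The first part applies to the Cartan geometries of conformal structures of any signature in dimension at least three, null boundaries included. It also applies to those of non-degenerate CR, c-projective, almost quaternionic, quaternionic contact and Lagrangian contact structures, of path geometries and of $(2,3,5)$-distributions.

We now turn to projective structures, that is, classes of torsion-free connections with the same unparametrised geodesics. As in~\cite{BK}, a boundary chart is written $x=(x^0,\dots,x^{n-1})=(r,y)$, with $r\geq0$ and $\partial M=\{r=0\}$. The indices $i,j,k,l$ start from $0$, Greek indices start from $1$, and the index $a$ starts from $2$. We record the Christoffel symbols of a connection as a vector-valued quadratic form $\Gamma=\Gamma^i_{jk}\dd x^j\dd x^k\,\partial_i$. The \emph{Thomas invariant} is its trace-free part,
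\[\Pi^i_{jk}=\Gamma^i_{jk}-\tfrac{1}{n+1}\big(\delta^i_j\Gamma^l_{lk}+\delta^i_k\Gamma^l_{lj}\big).\]
When the coordinate $y^1$ plays a special role, we write $s=y^1$, $z=(y^2,\dots,y^{n-1})$ and
\[T(r,s,z)=(r,s+r,z),\qquad \eta=r\,\dd s-s\,\dd r,\qquad E=r\partial_r+s\partial_s.\]
Let $\mathcal A$ be the ring of germs at the origin of smooth functions $q$ on $\{r\geq0\}$ with $q\circ T=q$. It contains every smooth function of $(r,z)$, and also functions such as $e^{-1/r}\sin(2\pi s/r)$.

\begin{theo}\label{ThmNormalForms}
Let $\Mbar$ carry a projective structure and let $p\in\partial M$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a projective transformation between neighbourhoods of $p$ that fixes the boundary pointwise and whose germ at $p$ is not the identity.
\item[(ii)] In some boundary chart centred at $p$, the projective class contains a connection of one of the two forms
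\begin{align}
\Gamma&=r\,A_{\mu\nu}(y)\,\dd y^\mu\dd y^\nu\,\partial_r+C^\mu_{\nu\sigma}(y)\,\dd y^\nu\dd y^\sigma\,\partial_\mu,\tag{I}\label{FormI}\\
\Gamma&=Q^0E+Q^1\partial_s+Q^a\partial_a.\tag{II}\label{FormII}
\end{align}
Here $A_{\mu\nu}$ and $C^\mu_{\nu\sigma}$ are arbitrary smooth functions of $y$, and the $Q^i$ are arbitrary quadratic forms in $\dd r,\eta,\dd y^a$ with coefficients in $\mathcal A$.
\item[(iii)] Some neighbourhood of $p$ is projectively isomorphic to an open subset of a connected projective manifold whose boundary is not rigid.
\end{enumerate}
Unless the structure is flat near $p$, any transformation as in (i) is, in a suitable chart, either $(r,y)\mapsto(\lambda r,y)$ with $\Gamma$ of the form \eqref{FormI}, or $T$ with $\Gamma$ of the form \eqref{FormII}.

In particular, $\partial M$ is rigid as soon as (ii) fails at one boundary point.
\end{theo}

Both normal forms have a totally geodesic boundary, so Theorem~\ref{ThmNormalForms} contains~\cite[Theorem 1.1]{BK}. It is strictly stronger in every dimension: Examples~\ref{ExSurface} and~\ref{ExProduct} have totally geodesic boundaries on which (ii) fails everywhere. By (iii), no criterion that depends only on the germ of the structure at a boundary point can improve on it. Whether a local transformation extends to a \emph{given} $\Mbar$ is a global matter, which the theorem does not decide.

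Our last result bounds the amount of non-rigidity that is compatible with curvature. Its conclusion holds on all of $\Mbar$, although neither compactness nor analyticity is assumed.

\begin{theo}\label{ThmGap}
Let $\Mbar$ carry a projective structure, and let $\fk$ be the Lie algebra of projective vector fields on $\Mbar$ that vanish on $\partial M$. Then $\dim\fk\leq n+1$. If $\dim\fk\geq n$, the structure is flat at every point of $\Mbar$. For every $n\geq2$ there is a non-flat structure with $\dim\fk=n-1$.
\end{theo}

Several ideas in the proofs have earlier sources. Comparing an automorphism near a fixed point with its holonomy in the model, by development or in normal charts, is the method of Nagano and Ochiai~\cite{NO}, Frances and Melnick~\cite{FM}, and \v{C}ap and Melnick~\cite{CM1,CM2}. Lemma~\ref{LemFlat}(b) is a one-sided, discrete-time form of the fact, found in~\cite{NO} and~\cite[Theorem 3.1]{CM2}, that a projective structure is flat near a higher-order zero of a projective vector field. One automorphism with a higher-order fixed point does not force global flatness, as Erickson has shown~\cite{Erickson}. Lemma~\ref{LemDivisor} is related to the theorem of Mori--Sumihiro and Wahl~\cite{MS,Wahl}, which characterises projective space by the existence of a vector field vanishing on an ample divisor; we give a direct proof that does not need ampleness. Gaps in the dimension of the \emph{full} symmetry algebra are known from the work of Egorov~\cite{Egorov} and of Kruglikov and The~\cite{KT}, who also use a reduction to extremal weight vectors. The dimensions in Theorem~\ref{ThmGap} lie below those gaps. For normal forms of projective surfaces with symmetries at generic points, see~\cite{FL}.

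\section{Cartan geometries on manifolds with boundary}\label{SecCartan}

\subsection{Automorphisms and holonomy}

In this subsection and the next, $G/H$ is any homogeneous space, with base point $o=eH$. We use the definitions of~\cite[Section 2]{BK}. A Cartan geometry is a principal $H$-bundle $P\to\Mbar$ with a $\fg$-valued one-form $\omega$ that trivialises $TP$, reproduces the generators of fundamental vector fields and satisfies $R_h^*\omega=\Ad_{h^{-1}}\omega$. Its curvature is $\Omega=\dd\omega+\frac12[\omega,\omega]$.

A \emph{local automorphism} is a bundle isomorphism $\Phi:P|_U\to P|_{U'}$ that preserves $\omega$, where $U,U'\subset\Mbar$ are open and connected. We write $\phi:U\to U'$ for the underlying diffeomorphism. The boundary is \emph{rigid} if, for global automorphisms, $\phi|_{\partial M}=\id$ implies $\phi=\id$.

If $\phi(p)=p$ and $u\in P_p$, then $\Phi(u)=uh$ for a unique $h\in H$, the \emph{holonomy} of $\Phi$ at $u$. Replacing $u$ by $uk$ replaces $h$ by $k^{-1}hk$. The frame $u$ identifies $T_p\Mbar$ with $\fg/\fh=T_o(G/H)$, and under this identification $\dd\phi_p=\dd h_o$.

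\begin{lemm}\label{LemUnique}
If the holonomy at some frame satisfies $\Ad_h=\id$, then $\phi=\id$ on $U$.
\end{lemm}
\begin{proof}
In this case $R_h$ preserves $\omega$. Let $c$ be a smooth curve in $P|_U$ that starts at the frame in question. The curves $\Phi\circ c$ and $R_h\circ c$ have the same initial point, and both solve the ordinary differential equation $\omega(\dot\gamma)=\omega(\dot c)$. They therefore coincide. Every point of $U$ lies under such a curve.
\end{proof}

\subsection{Developing a fixed boundary}

Suppose that $\phi$ fixes pointwise a coordinate ball $\Sigma\subset\partial M$, centred at $p$, which we identify with a ball about $0$ in $\R^{n-1}$. Choose a section $\sigma$ of $P$ over $\Sigma$ and put $\omega_\Sigma=\sigma^*\omega$. Let $h(y)$ be the holonomy at $\sigma(y)$. For $v\in\Sigma$, let $g_v:[0,1]\to G$ be the solution of
\[g_v^{-1}\dot g_v=(\omega_\Sigma)_{tv}(v),\qquad g_v(0)=e.\]

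\begin{prop}\label{PropTransfer}
We have
\begin{equation}\label{EqConj} h(tv)=g_v(t)^{-1}\,h(0)\,g_v(t).\end{equation}
The element $h(0)$ fixes pointwise a smooth hypersurface $S\subset G/H$ through $o$, whose tangent space at $o$ corresponds to $T_p\partial M$. Moreover $\det\dd h(0)_o>0$.
\end{prop}
\begin{proof}
Since $\Phi\circ\sigma=\sigma h$ and $\Phi^*\omega=\omega$, we have $\omega_\Sigma=\Ad_{h^{-1}}\omega_\Sigma+h^{-1}\dd h$. Hence $g_v(t)h(tv)$ has the same left logarithmic derivative as $h(0)g_v(t)$. These curves agree at $t=0$, which proves~\eqref{EqConj}.

It follows that $h(0)$ fixes $F(v)=g_v(1)H$ for every $v$. The map $F$ is smooth and $F(tv)=g_v(t)H$, so $\dd F_0(v)=(\omega_\Sigma)_0(v)\bmod\fh$. This is the inclusion of $T_p\partial M$ in $\fg/\fh$. We take for $S$ the image under $F$ of a small ball. Finally, $\dd\phi_p$ is the identity on $T_p\partial M$ and sends inward vectors to inward vectors, so its determinant is positive.
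\end{proof}

\subsection{Projective structures and normal charts}\label{SubsecNormal}

Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$ and $\xi_0,\dots,\xi_n$ the dual basis. For projective structures, $G=\PGL(n+1,\R)$ and $H$ is the stabiliser of $o=[e_n]$. We identify $x\in\R^n$ with $[x:1]\in\RP^n$ and put $\hat x=x\otimes\xi_n\in\fg$, so that $\exp(\hat x)\,o=x$. We use the following standard result; see~\cite[Chapter IV]{Kobayashi} and, in the presence of a boundary,~\cite[Sections 2, 4.2 and 4.3]{BK}.

\begin{fact}\label{FactCartan}
A projective structure on $\Mbar$ determines a normal Cartan geometry modeled on $\RP^n$, and local projective transformations lift uniquely to local automorphisms. The structure is flat on an open set if and only if $\Omega=0$ over that set. The integral curves of the vector fields $\omega^{-1}(\hat x)$ project to geodesics. Each chart determines a local section along which $\omega$ pulls back to
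\begin{equation}\label{EqGauge}\begin{pmatrix}\Pi^i_{jk}\dd x^k&\dd x^i\\ *&0\end{pmatrix}.\end{equation}
\end{fact}

For $u\in P$ over an interior point, let $c_x$ be the integral curve of $\omega^{-1}(\hat x)$ with $c_x(0)=u$. The map sending $x$ to the projection of $c_x(1)$ is a diffeomorphism near $0$. Its inverse is the \emph{normal chart} at $u$.

A frame $u$ over $p\in\partial M$ is \emph{adapted} if it identifies the closed inward half of $T_p\Mbar$ with $\{r\geq0\}$. The frames of~\eqref{EqGauge} in a boundary chart are adapted. Suppose that $u$ is adapted and that the boundary is totally geodesic near $p$. After extending a connection across the boundary, the same construction gives a diffeomorphism near $0$ that maps $\{r=0\}$ into $\partial M$. Its restriction to $\{r\geq0\}$ does not depend on the extension and defines a boundary chart. We use normal charts at boundary points only in this situation.

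\begin{lemm}\label{LemNormal}
In the normal chart at $u$ we have $\Pi(0)=0$. If a local automorphism has holonomy $h$ at $u$, then near the origin $\phi$ is the linear fractional map $h$, and $h^*\Pi=\Pi$, where $\Pi$ is regarded as a tensor field of type $(1,2)$.
\end{lemm}
\begin{proof}
Rays from the origin are geodesics, so $\Pi^i_{jk}(0)x^jx^k$ is proportional to $x^i$. Thus $\Pi(0)$ is pure trace, and hence zero.

Write $h=\left(\begin{smallmatrix}L&0\\ \Upsilon&1\end{smallmatrix}\right)$. For small $x$ we have $h\cdot(tx)=\rho(t)Lx$ with $\rho(t)=t/(1+t\Upsilon x)$. Therefore
\[h\exp(t\hat x)=\exp\big(\rho(t)\widehat{Lx}\big)\,k(t),\qquad k(t)\in H,\quad k(0)=h.\]
The curves $\Phi(c_x(t))$ and $c_{Lx}(\rho(t))k(t)$ both start at $uh$. The value of $\omega$ on the velocity of the first is $\hat x$. On the velocity of the second it is the left logarithmic derivative of the displayed curve, which is also $\hat x$. The two curves coincide, and $t=1$ gives $\phi(x)=h\cdot x$.

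Finally, $\Pi$ is the trace-free part of the difference tensor between any connection of the given class and any connection of the flat class defined by the chart. The map $h$ preserves both classes, so it preserves this tensor.
\end{proof}

\section{Proof of the rigidity theorem}

In this section $G/H$ is a parabolic model. Proposition~\ref{PropTransfer} reduces Theorem~\ref{ThmParabolic} to the following statement about the model.

\begin{prop}\label{PropModel}
Suppose that $h\in H$ fixes pointwise a smooth hypersurface $S\subset G/H$ through $o$, that $\det\dd h_o>0$ and that $\Ad_h\neq\id$. Then the model has an exceptional factor.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{ThmParabolic}]
Suppose that there is no exceptional factor, and that $\phi$ fixes an open subset of $\partial M$ pointwise. By Propositions~\ref{PropTransfer} and~\ref{PropModel}, the holonomy over a point of this subset satisfies $\Ad_h=\id$. By Lemma~\ref{LemUnique}, $\phi=\id$.

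Now suppose that $(\fg_j,\fh_j)$ is exceptional. The manifold $N$ of conjugates of $\fh$ under the inner automorphism group $\Int(\fg)$ is a product $\RP^d\times N'$, where $\fg_j$ acts on the first factor only. The component of $o$ in $G/H$ covers $N$. In the projective case, $\fg_j$ contains the vector field $r\partial_r$ of an affine chart of $\RP^d$. In the contact projective case, with symplectic form $\varpi$, it contains $v\otimes\varpi(v,\cdot)$ for any $v\neq0$. Choosing a basis with $e_1=v$ and $\xi_0=\varpi(v,\cdot)$, we see that this is the vector field $r\partial_1$.

In either case the flow preserves the product of the half-space $\{r\geq0\}$ with an open ball in $N'$, and fixes its boundary pointwise. This product is simply connected, so it lifts to a domain with boundary in $G/H$, which the flow preserves. The restriction of the flat geometry to this domain is not rigid.
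\end{proof}

We prove Proposition~\ref{PropModel} in three steps. The map $gH\mapsto\Ad_g\fh$ is a local diffeomorphism from a neighbourhood of $o$ to $N$, and intertwines $h$ with $\alpha=\Ad_h$. We may thus regard $S$ as a hypersurface of $N$ fixed by $\alpha$. Parabolic subalgebras are self-normalising, so the vector field defined by $X\in\fg$ vanishes at $\fq\in N$ if and only if $X\in\fq$. It vanishes identically only for $X=0$, since the intersection of all $\fq\in N$ is an ideal contained in $\fh$.

\subsection*{From an automorphism to a vector field}

\begin{lemm}\label{LemField}
There is a non-zero $X\in\fg$ whose vector field vanishes on $S$.
\end{lemm}
\begin{proof}
The elements of $\Aut(\fg)$ that preserve every $\fq\in S$ form a real algebraic group containing $\alpha$. All derivations of $\fg$ are inner, so the Lie algebra of this group is $\bigcap_{\fq\in S}\fq$.

Suppose that this Lie algebra is zero. Then the group is finite, so $\alpha$ has finite order and preserves a Riemannian metric on $N$. Its differential at $\fh$ is orthogonal, fixes a hyperplane pointwise and has positive determinant, so it is the identity. As $N$ is connected, $\alpha$ acts trivially on $N$. Then $\alpha X$ and $X$ define the same vector field for every $X\in\fg$. Hence $\alpha=\id$, a contradiction.
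\end{proof}

\subsection*{Vector fields vanishing on a divisor}

Let $\fs$ be a complex simple Lie algebra with simple roots $\alpha_i$, numbered as in~\cite{Bourbaki}. For a non-empty set $I$ of simple roots, let $\fq_I$ be the parabolic subalgebra spanned by the Cartan subalgebra, the positive root spaces, and the root spaces of those negative roots that involve no element of $I$. Let $Y$ be the projective variety of its conjugates, and write $Z(X)=\{\fq\in Y: X\in\fq\}$.

\begin{lemm}\label{LemDivisor}
If $\dim_\C Z(X)\geq\dim_\C Y-1$ for some non-zero $X\in\fs$, then either $\fs$ has type $A_m$ and $I$ consists of one end node, or $\fs$ has type $C_m$, $m\geq2$, and $I=\{\alpha_1\}$.
\end{lemm}
\begin{proof}
The variety $\{([X],\fq):X\in\fq\}\subset\mathbb P(\fs)\times Y$ is projective over $\mathbb P(\fs)$. By upper semicontinuity of fibre dimension, the set of those $[X]$ with $\dim Z(X)\geq\dim Y-1$ is Zariski closed. It is non-empty and invariant. By Borel's fixed point theorem~\cite{Borel}, it contains a line fixed by the Borel subgroup $B^-$ generated by the maximal torus and the negative root groups. The only such line is spanned by a root vector $X_{-\theta}$, where $\theta$ is the highest root.

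The set $Z(X_{-\theta})$ is closed, $B^-$-invariant and different from $Y$. The $B^-$-orbits in $Y$ are the finitely many Schubert cells $B^-w\,\fq_I$, where $w$ runs over the minimal coset representatives in the Weyl group, and the codimension of a cell is the length of $w$. So $Z(X_{-\theta})$ contains a cell of codimension one. In other words, $X_{-\theta}\in s_i\fq_I$ for the reflection $s_i$ in some $\alpha_i\in I$. This says that $-s_i\theta$ is a root of $\fq_I$.

If $s_i\theta$ is negative, then $\theta=\alpha_i$ and $\fs$ has type $A_1$. Otherwise the positive root
\[s_i\theta=\theta-\langle\theta,\alpha_i^\vee\rangle\,\alpha_i\]
involves no element of $I$. All the coefficients $m_j$ in $\theta=\sum m_j\alpha_j$ are positive, so
\[I=\{\alpha_i\}\qquad\text{and}\qquad m_i=\langle\theta,\alpha_i^\vee\rangle .\]
We now use the tables in~\cite{Bourbaki}, identifying $B_2$ with $C_2$ and $D_3$ with $A_3$. In type $A_m$, the number $\langle\theta,\alpha_i^\vee\rangle$ is non-zero only at the end nodes. In type $C_m$ it is non-zero only for $i=1$. In every other type it is non-zero for a single $i$, and there it equals $1$ while $m_i=2$. This excludes the other types.
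\end{proof}

\subsection*{Real forms}

\begin{proof}[Proof of Proposition~\ref{PropModel}]
Let $X$ be given by Lemma~\ref{LemField}. Let $Y$ be the complex flag variety of conjugates of $\fh_\C$ in $\fg_\C$. It has complex dimension $n$ and contains $N$ as a totally real submanifold. The zero set $Z(X)\subset Y$ is a finite union of smooth locally closed subvarieties, and one of these contains a non-empty open subset of $S$. Its tangent spaces there contain totally real subspaces of dimension $n-1$. Hence $\dim_\C Z(X)\geq n-1$.

Decompose $\fg_\C=\bigoplus\fs_j$ into simple ideals, and accordingly write $Y=\prod Y_j$ and $X=\sum X_j$. No $\fs_j$ lies in $\fh_\C$, since its complex conjugate would too, and $\fh$ would contain an ideal. We have $Z(X)=\prod Z(X_j)$, and $Z(X_j)\neq Y_j$ whenever $X_j\neq0$. So $X$ lies in a single ideal $\fs$, to which Lemma~\ref{LemDivisor} applies. Since $X$ is real, $\fs$ is stable under complex conjugation, and is therefore the complexification of a simple ideal of $\fg$.

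The set $I$ defined by a real parabolic subalgebra consists of white nodes of the Satake diagram and is stable under its arrows~\cite[Section 3.2]{CS}. In the non-split real forms of type $A_m$, an end node is either black or joined by an arrow to the other end node. In the non-split real forms of type $C_m$, the first node is black. The ideal is therefore split, and the factor is exceptional.
\end{proof}

\section{Non-rigidity}

From now on $\Mbar$ carries a projective structure, and the notation is that of Section~\ref{SubsecNormal}.

\subsection{First steps}

Let $\mathcal H=\{\xi_0=0\}\subset\RP^n$, and consider the $(n+1)$-dimensional subgroup
\[K=\{\,\id+v\otimes\xi_0\;:\;v\in\R^{n+1},\ 1+\xi_0(v)>0\,\}\subset H .\]
It consists of the elements that fix $\mathcal H$ pointwise and have positive Jacobian at $o$. For $v=(b,c)\in\R^n\times\R$, the action is $x\mapsto(x+rb)/(1+cr)$.

\begin{prop}\label{PropK}
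Let $\phi$ be as in Theorem~\ref{ThmNormalForms}(i). Then $\Pi^0_{\mu\nu}=0$ on $\partial M$ near $p$ in every boundary chart, so the boundary is totally geodesic there. The holonomy at any adapted frame is a non-trivial element of $K$. For a suitable adapted frame, the expression of $\phi$ in the normal chart is one of
\begin{equation}\label{EqThree}
(r,y)\mapsto(\lambda r,y)\quad(0<\lambda\neq1),\qquad T,\qquad x\mapsto\frac{x}{1+cr}\quad(c\neq0).
\end{equation}
\end{prop}
\begin{proof}
We apply Proposition~\ref{PropTransfer} with the section of~\eqref{EqGauge}. By Lemma~\ref{LemUnique}, $h(y)\neq e$ for all $y$. The fixed set of an element of $G$ is a finite disjoint union of projective subspaces, and for a non-trivial element it contains at most one hyperplane because $n\geq 2$. Each $h(y)$ fixes a hypersurface tangent to $\mathcal H$ at $o$, and has positive Jacobian there. Thus $h(y)\in K$, and $\mathcal H$ is the only hyperplane that it fixes pointwise.

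By~\eqref{EqConj}, $g_v(t)$ preserves $\mathcal H$. Differentiating at $t=0$ shows that $(\omega_\Sigma)_0(v)$ preserves $\ker\xi_0$, which by~\eqref{EqGauge} means that $\Pi^0_{\mu\nu}v^\nu=0$. The same argument applies at nearby boundary points.

A change of adapted frame is given by some $k\in H$ with $ke_n=e_n$ and $\xi_0\circ k$ a positive multiple of $\xi_0$. Such elements normalise $K$. Write the holonomy as $\id+v\otimes\xi_0$. When $\xi_0\circ k=\xi_0$, conjugation by $k$ replaces $v$ by $k^{-1}v$. If $\xi_0(v)\neq0$, we can in this way make $v$ a multiple of $e_0$. If $\xi_0(v)=0$ and $v\notin\R e_n$, we can make $v=e_1$. Otherwise $v=ce_n$. Lemma~\ref{LemNormal} now gives the three maps in~\eqref{EqThree}.
\end{proof}

\begin{rema}
This reproves~\cite[Theorem 1.1]{BK}. The computation in~\cite[Section 3]{BK} starts by normalising $\partial_r\phi^0$ to $1$ on the boundary. That number is an eigenvalue of $\dd\phi$ and does not depend on the chart, so the normalisation leaves out the first map in~\eqref{EqThree}. The proof above covers this case as well.
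\end{rema}

\begin{rema}
For the contact projective model $\RP^{2m-1}$, the holonomy again has the form $\id+v\otimes\xi$, where $\xi$ is determined up to scale by the tangent space of the boundary. Compatibility with the symplectic form $\varpi$ forces $\xi\wedge\varpi(v,\cdot)=0$. So in the second exceptional type, the automorphisms that fix the boundary form a group isomorphic to a subgroup of $\R$.
\end{rema}

In the next two lemmas, $\Pi$ is the Thomas invariant of a normal chart at an interior or a boundary point, and all statements hold near the origin.

\begin{lemm}\label{LemWeights}
If $\Pi$ is invariant under $(r,y)\mapsto(\lambda r,y)$ for one positive $\lambda\neq1$, then
\begin{equation}\label{EqWeights}
\begin{gathered}
\Pi^0_{\mu\nu}=rA_{\mu\nu}(y),\qquad\Pi^0_{0\mu}=B_\mu(y),\qquad\Pi^\mu_{\nu\sigma}=C^\mu_{\nu\sigma}(y),\\
\Pi^0_{00}=\Pi^\mu_{0\nu}=\Pi^\mu_{00}=0 .
\end{gathered}
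\end{equation}
\end{lemm}
\begin{proof}
We may assume that $\lambda<1$. Consider a component $f$ of $\Pi$, and let $w\in\{-1,0,1,2\}$ be the number of its lower indices equal to $0$ minus the number of its upper indices equal to $0$. Invariance gives $f(r,y)=\lambda^{mw}f(\lambda^mr,y)$ for all $m\geq0$. Letting $m\to\infty$, we find $f=0$ if $w>0$, $f=f(0,y)$ if $w=0$, and $f=r\,\partial_rf(0,y)$ if $w=-1$.
\end{proof}

\begin{lemm}\label{LemFlat}
\begin{enumerate}
\item[(a)] If $\Pi$ is invariant under $x\mapsto\lambda x$ with $0<\lambda<1$, then $\Pi=0$.
\item[(b)] If $\Pi$ is invariant under $x\mapsto x/(1+cr)$ with $c\neq0$, then $\Pi=0$.
\item[(c)] If $\Pi$ is invariant under the flows of $r\partial_0,\dots,r\partial_{n-1}$, then $\Pi=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) We have $\Pi(x)=\lambda^m\Pi(\lambda^mx)$, which tends to $0$.

(b) Fix a small $x$ with $r\neq0$. Replacing the map by its inverse if necessary, we may assume that $cr>0$. The $m$-th iterate is $k_m(x)=x/(1+mcr)$, which moves $x$ along its ray towards $0$. Its differential at $x$ satisfies
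\[\dd k_m=\frac{1}{1+mcr}\Big(\id-\frac{mc\;x\otimes\dd r}{1+mcr}\Big),\qquad(\dd k_m)^{-1}=(1+mcr)\big(\id+mc\;x\otimes\dd r\big).\]
These are $O(m^{-1})$ and $O(m^2)$ respectively. Hence
\[|\Pi(x)|\leq\|(\dd k_m)^{-1}\|\,\|\dd k_m\|^2\,|\Pi(k_mx)|=O\big(|\Pi(k_mx)|\big),\]
which tends to $0$ because $\Pi(0)=0$. By continuity $\Pi$ also vanishes on $\{r=0\}$.

(c) Invariance under $r\partial_0$ gives~\eqref{EqWeights}. The vanishing of the Lie derivative along $r\partial_\sigma$ reads
\[r\,\partial_\sigma\Pi^i_{jk}-\delta^i_\sigma\Pi^0_{jk}+\delta^0_j\Pi^i_{\sigma k}+\delta^0_k\Pi^i_{j\sigma}=0 .\]
Taking $(i,j,k)$ to be $(0,0,0)$, then $(\mu,0,\nu)$, then $(0,0,\nu)$, we obtain successively $B=0$, $C=0$ and $A=0$.
\end{proof}

We can already deduce an obstruction that is easy to test. Let $W$ denote the projective Weyl tensor if $n\geq3$ and the projective Cotton tensor if $n=2$. In both cases $W$ is an invariant of the projective structure, and vanishes identically if and only if the structure is flat~\cite[Section 4.1.5]{CS}.

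\begin{coro}\label{CorCurvature}
Let $p\in\partial M$. Suppose that $W_p$ is preserved by none of the linear maps $\id+b\otimes\dd r$ with $0\neq b\in T_p\Mbar$ and $1+\dd r(b)>0$. Then condition (i) of Theorem~\ref{ThmNormalForms} fails at $p$, and $\partial M$ is rigid.
\end{coro}
\begin{proof}
If $\phi$ is as in (i), then $\dd\phi_p=\id+b\otimes\dd r$ preserves $W_p$, so $b=0$. Hence $\phi$ is of the third type in~\eqref{EqThree}, and the structure is flat near $p$ by Lemma~\ref{LemFlat}(b). But $W_p=0$ contradicts the hypothesis. Rigidity then follows from Lemma~\ref{LemUnique}.
\end{proof}

\subsection{The normal forms}

The shear $T$ preserves the forms $\dd r,\eta,\dd y^a$ and the vector fields $E,\partial_s,\partial_a$. These do not give a coframe or a frame along the boundary, so a division argument is needed.

\begin{lemm}\label{LemDivision}
If $q\in\mathcal A$, then $\partial_sq$ vanishes to infinite order on $\{r=0\}$. Every germ of a smooth $T$-invariant symmetric covariant tensor on $\{r\geq0\}$ is a polynomial in $\dd r,\eta,\dd y^a$ with coefficients in $\mathcal A$.
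\end{lemm}
\begin{proof}
Invariance gives $\int_0^1\partial_sq(r,s+tr,z)\,\dd t=0$. If $\partial_sq=r^jf$ with $f$ smooth, we divide by $r^j$ and let $r\to0$ to find that $f$ vanishes on $\{r=0\}$. The first claim follows by induction on $j$. It says that the Taylor coefficients of $q$ with respect to $r$ depend on $z$ only.

For the second claim, we group terms according to the monomials in the $\dd y^a$. It is then enough to treat an invariant tensor $\tau=\sum_{i=0}^mf_i\,\dd r^{m-i}\dd s^i$. Since $r\,\dd s=\eta+s\,\dd r$, we have
\[r^m\tau=\sum_{i=0}^mq_i\,\dd r^{m-i}\eta^i\]
with $q_i$ smooth up to the boundary. The forms $\dd r$ and $\eta$ are invariant, and independent where $r>0$, so $q_i\in\mathcal A$. Evaluating on $\partial_r$ gives
\[r^mf_0=\sum_{i=0}^m(-s)^iq_i .\]
For $j<m$, the coefficient of $r^j$ in this identity is a polynomial in $s$ that vanishes identically. Its coefficients are, up to sign, the $j$-th Taylor coefficients of the $q_i$, so these vanish. Therefore each $q_i/r^m$ is smooth, and belongs to $\mathcal A$.
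\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmNormalForms}]
\emph{(i) implies (ii).} We use the normal chart of Proposition~\ref{PropK}. The connection whose Christoffel symbols are $\Pi$ belongs to the projective class, and $\Pi$ is invariant under one of the maps~\eqref{EqThree}. For the third map, $\Pi=0$ by Lemma~\ref{LemFlat}(b), and this is of both forms.

For the first map, $\Pi$ is given by~\eqref{EqWeights}. The projective change of connection by the one-form $-B_\mu\dd y^\mu$ removes $B$, modifies $C$ by functions of $y$, and leaves the other components alone. This gives~\eqref{FormI}.

Suppose now that $\Pi$ is invariant under $T$, and write $\Pi^i=\Pi^i_{jk}\dd x^j\dd x^k$. The quadratic forms $\Pi^0$ and $\Pi^a$ are invariant. So is the symmetric cubic form $\dd r\,\Pi^1-\dd s\,\Pi^0$, because $T$ preserves $\dd r\wedge\dd s$. This cubic form has no term involving only the $\dd y^a$. By Lemma~\ref{LemDivision}, we can therefore write
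\[\dd r\,\Pi^1-\dd s\,\Pi^0=\dd r\,Q^1-\eta\,Q^0,\]
where $Q^0,Q^1$ are quadratic forms in $\dd r,\eta,\dd y^a$ with coefficients in $\mathcal A$. Equivalently,
\[\dd r\,(\Pi^1-sQ^0-Q^1)=\dd s\,(\Pi^0-rQ^0).\]
Hence there is a smooth one-form $\beta$ such that
\[\Pi^0-\beta\,\dd r=rQ^0,\qquad\Pi^1-\beta\,\dd s=sQ^0+Q^1 .\]
The first equation shows that $\beta$ is invariant. The quadratic forms $Q^a=\Pi^a-\beta\,\dd y^a$ are then invariant, and Lemma~\ref{LemDivision} applies to them. The connection $\Gamma^i=\Pi^i-\beta\,\dd x^i$ is projectively equivalent to $\Pi$ and has the form~\eqref{FormII}. This also proves the assertion about the form of the transformation.

\emph{(ii) implies (iii).} Formula~\eqref{FormI} defines a connection on the product of $[0,\infty)$ with a small ball, and every map $(r,y)\mapsto(\lambda r,y)$ with $\lambda>0$ preserves it.

For~\eqref{FormII}, it is enough to extend each coefficient $q\in\mathcal A$ to a smooth $T$-invariant function on $[0,\varepsilon)\times\R\times\{|z|<\varepsilon\}$. Indeed, $T$ is then an automorphism of this manifold that fixes its boundary. Choose $\varepsilon$ so that $q$ is smooth and invariant on the closed box $r\leq\varepsilon$, $|s|\leq2\varepsilon$, $|z|\leq\varepsilon$, and write $q=q(r,0,z)+q_1$. By Lemma~\ref{LemDivision}, $q_1$ vanishes to infinite order on $\{r=0\}$.

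For $r>0$, extend $q_1$ to be $r$-periodic in $s$. Near any point, the extension equals $q_1(r,s-mr,z)$ for an integer $m$ with $|m|\leq|s|/r$ and $|s-mr|<r$ at that point. Its derivatives of order $j$ are thus $O\big((1+|s|/r)^jr^\ell\big)$ for every $\ell$. They all tend to zero locally uniformly as $r\to0$, so the extension by zero to $\{r=0\}$ is smooth.

\emph{(iii) implies (i).} By Lemma~\ref{LemUnique}, a non-trivial projective transformation of a connected manifold that fixes the boundary has a non-trivial germ at each boundary point. This also proves the last sentence of the theorem.
\end{proof}

\subsection{Non-rigidity and flatness}

A projective vector field $X$ lifts to a vector field $\tilde X$ on $P$ whose flow consists of local automorphisms. Put $f_X=\omega(\tilde X):P\to\fg$. The equation $\mathcal L_{\tilde X}\omega=0$ reads
\begin{equation}\label{EqKilling}\dd f_X+[\omega,f_X]=-\Omega(\tilde X,\cdot).\end{equation}
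Along any curve this is a linear differential equation for $f_X$, so $X$ is determined by a single value $f_X(u)$. If $f_X(u)\in\fh$, the local flow of $X$ has holonomy $\exp(tf_X(u))$ at $u$. By Lemma~\ref{LemNormal}, $X$ then coincides in the normal chart with the vector field that $f_X(u)$ defines on $\RP^n$. We write $\fk(u)=\{f_X(u):X\in\fk\}$.

\begin{lemm}\label{LemAlternative}
Let $u$ be a frame over a point $p$, and suppose that $\fk(u)=V\otimes\xi$, where $0\neq\xi\in(\R^{n+1})^*$ and $V\subset\R^{n+1}$ is a subspace of dimension at least $n$. If $p\in\partial M$, assume that $u$ is adapted and $\xi=\xi_0$. Then either the structure is flat near $p$, or the values at $p$ of the elements of $\fk$ span $T_p\Mbar$.
\end{lemm}
\begin{proof}
If $p\in\partial M$, then the boundary is totally geodesic by Proposition~\ref{PropK}, since $\fk\neq0$, and normal charts are available. If $p$ is an interior point, we can change the frame so that $\xi=\xi_0$ or $\xi=\xi_n$, according to whether $\xi(e_n)$ vanishes or not.

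Suppose that $e_n\in V$. The element $e_n\otimes\xi$ defines the vector field $-x^i\partial_i$ if $\xi=\xi_n$, and $-r\,x^i\partial_i$ if $\xi=\xi_0$. The structure is flat near $p$ by part (a) or part (b) of Lemma~\ref{LemFlat}.

Otherwise $\R^{n+1}=V\oplus\R e_n$. If $\xi=\xi_n$, the vector field corresponding to $v\otimes\xi$ takes the value $v\bmod e_n$ at $p$, and these values span the tangent space. If $\xi=\xi_0$, we change the frame by an element $\left(\begin{smallmatrix}\id&0\\ \Upsilon&1\end{smallmatrix}\right)$ so that $V=\ker\xi_n$. This preserves $\xi_0$ and keeps an adapted frame adapted. Then $\fk$ consists of the linear combinations of the fields $r\partial_i$, and Lemma~\ref{LemFlat}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGap}]
Let $u$ be an adapted frame over a boundary point. By Proposition~\ref{PropK}, $\fk(u)$ lies in the Lie algebra $\R^{n+1}\otimes\xi_0$ of $K$. Thus $\fk(u)=V\otimes\xi_0$ with $\dim V=\dim\fk$, and $\dim\fk\leq n+1$.

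Assume that $\dim\fk\geq n$, and let $F$ be the open set of points near which the structure is flat. The elements of $\fk$ vanish on the boundary, so Lemma~\ref{LemAlternative} gives $\partial M\subset F$.

Suppose that $F\neq\Mbar$. Follow a smooth path from $\partial M$ to the complement of $F$, and stop at its first point $p\notin F$, which is an interior point. Lift this path to a curve $c:[0,1]\to P$ that starts at an adapted frame $u$. The curvature vanishes along $c$, so~\eqref{EqKilling} integrates to
\[f_X(c(t))=\Ad_{g(t)^{-1}}f_X(u),\qquad g^{-1}\dot g=\omega(\dot c),\quad g(0)=e.\]
Hence $\fk(c(1))=g(1)^{-1}V\otimes(\xi_0\circ g(1))$, and Lemma~\ref{LemAlternative} applies at $p$. Since $p\notin F$, the values of $\fk$ span $T_p\Mbar$. Compositions of local flows of elements of $\fk$ then carry $p$ to every nearby point, and in particular to a point of $F$. These flows preserve flatness, so $p\in F$, a contradiction.

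The last assertion of the theorem is proved in Example~\ref{ExSharp}.
\end{proof}

\section{Further examples}

The first two examples are rigid but escape the criterion of~\cite{BK}. In dimension two, when the Ricci tensor is symmetric, the Cotton tensor is $W_{ijk}=\nabla_i\mathrm{Ric}_{jk}-\nabla_j\mathrm{Ric}_{ik}$.

\begin{exam}\label{ExSurface}
Let $n=2$, and let $\Gamma=r^2\,\dd s\,\dd s\;\partial_r$ on the half-plane. The boundary is a geodesic. We have $\nabla\dd s=0$ and $\mathrm{Ric}=2r\,\dd s\otimes\dd s$, so $W=2(\dd r\wedge\dd s)\otimes\dd s$. The map $\id+b\otimes\dd r$ pulls $W$ back to
\[2(1+b^0)(\dd r\wedge\dd s)\otimes(\dd s+b^1\dd r),\]
which equals $W$ only for $b=0$. Corollary~\ref{CorCurvature} therefore applies at every boundary point.
\end{exam}

\begin{exam}\label{ExProduct}
For $n\geq3$, let $\Mbar$ be the Riemannian product of a closed unit hemisphere $S^2_+$ with a flat torus of dimension $n-2$. Its boundary is totally geodesic. Let $\mathrm{pr}$ be the projection onto $TS^2_+$, let $\gamma$ be the pullback of the round metric, and put $L=\mathrm{pr}-\frac1{n-1}\id$. Then
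\[W(X,Y)Z=\gamma(Y,Z)\,LX-\gamma(X,Z)\,LY .\]
The endomorphism $X\mapsto W(X,Z)Z$ is zero if $\mathrm{pr}\,Z=0$. Otherwise it has exactly one positive eigenvalue, namely $\frac{n-2}{n-1}\gamma(Z,Z)$, and its eigenspace is the line of $TS^2_+$ orthogonal to $\mathrm{pr}\,Z$. A linear map that preserves $W_p$ must therefore preserve both $\gamma$ and $TS^2_+$. If $\id+b\otimes\dd r$ does so, then $b\in TS^2_+$. On that plane the map is an isometry that fixes a line pointwise, so it is the identity when $1+\dd r(b)>0$. Thus $b=0$, and Corollary~\ref{CorCurvature} applies at every boundary point.
\end{exam}

The next example shows that Theorem~\ref{ThmGap} is sharp.

\begin{exam}\label{ExSharp}
On the half-space $\{r\geq0\}\subset\R^n$, $n\geq2$, let
\[\Gamma=\eta^2\,x^i\partial_i,\]
which is of the form~\eqref{FormII}. The linear maps $(r,y)\mapsto(r,y+rb)$, $b\in\R^{n-1}$, preserve $\eta$ and the Euler field $x^i\partial_i$. Hence $\dim\fk\geq n-1$.

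When $n=2$, the geodesics solve the classical equation $s''=(rs'-s)^3$. From $\eta(x^i\partial_i)=0$ we get $\mathrm{Ric}=4\,\eta\otimes\eta$ and $\nabla\eta=\dd r\wedge\dd s$. It follows that $W=12\,(\dd r\wedge\dd s)\otimes\eta$, so the structure is not flat. When $n\geq3$, the half-plane $\{z=0\}$ is totally geodesic and carries this two-dimensional structure, so again the structure is not flat. By the flatness assertion of Theorem~\ref{ThmGap}, $\dim\fk=n-1$.
\end{exam}

Finally, compactness does not force a non-rigid structure to be flat.

\begin{exam}
For $n\geq3$, let $\Mbar=[0,1]\times\R^{n-1}/\Z^{n-1}$, with the connection whose only non-zero Christoffel symbols are $\Gamma^1_{02}=\Gamma^1_{20}=r$. Locally this is Egorov's connection~\cite{Egorov}. Its Ricci tensor vanishes and $R(\partial_0,\partial_2)\partial_0=\partial_1$, so $W$ vanishes nowhere. The shear $T$ descends to a Dehn twist of $\Mbar$, which preserves the connection and fixes both boundary tori pointwise.
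\end{exam}

\end{document}
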